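\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Mb}{\mathcal M_{\rm K}^{\rm bas}}
\newcommand{\wh}{\widehat}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[The basic locus over CM fields]{Components of the basic locus of unitary Shimura varieties over CM fields at every odd prime}
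\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, in each dimension, the irreducible components of the basic locus of the Shimura variety of a unimodular Hermitian lattice. The CM field, the signatures and the odd prime $p$ are arbitrary. The count is the mass of the lattice times a level index and explicit local factors. At a ramified place in even rank, the level is not special and the locus need not be equidimensional. There we classify all components by diagrams on a cylinder, and we determine their stabilizers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an odd prime $p$ and put $k=\overline{\F}_p$. By Eichler and Deuring, there are $(p-1)/24$ supersingular elliptic curves over $k$, if each is weighted by the inverse of its number of automorphisms. In higher dimension one asks for the number of irreducible components of the basic locus of a Shimura variety. Li and Oort \cite{LO} expressed it as a class number in the Siegel case. Terakado and Yu \cite[Section 6.3]{TY} found an explicit formula for the Shimura variety of a unimodular Hermitian $O_E$-lattice $\Lambda$ of any signature. They assume that $E$ is imaginary quadratic and that $p$ is unramified in $E$.

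Here we remove both assumptions. Let $E$ be any CM field, with maximal totally real subfield $F$. We use the unitary group $\mathbf G$ of $\Lambda$ rather than its similitude group. If $p$ ramifies in $F$, we use the splitting model for the action of $O_F$. Our main result (Theorem~\ref{main}) is a formula
\[
\sum_{Z\in\Irr(\Mb)}T^{\dim Z}=[\mathbf G(\wh\Z^p):{\rm K}^p(N)]\cdot\Mass(\Lambda)\cdot\prod_{v\mid p}N_v(T)
\]
for the basic locus $\Mb$ of level $N$, with an explicit polynomial $N_v$ for each place $v\mid p$ of $F$.

If $v$ is unramified in $E$ or the rank $n$ is odd, the level at $v$ is very special. Then $N_v$ is a monomial. As in \cite{TY}, it comes from the Chen--Zhu conjecture, proved by Nie \cite{Nie} and Zhou--Zhu \cite{ZZ} after Xiao--Zhu \cite{XZ}, and from He--Zhou--Zhu \cite{HZZ}. See van den Hove \cite{vdH} for splitting models.

The new case is that of a ramified place with $n=2m$, where these theorems do not apply. For $F=\Q$, the basic locus was described by Rapoport--Terstiege--Wilson \cite{RTW} in signature $(n-1,1)$ and by Trentin \cite{Tr} in signature $(4,2)$. He--Luo--Shi \cite{HLS} treat other levels in signature $(n-1,1)$. We allow any degree $d=[F_v:\Q_p]$ and any signatures at the $d$ real places that induce $v$. We determine
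\begin{itemize}
\item[(i)] the orbits of irreducible components and their dimensions, in terms of $m\times d$ diagrams of signs (Theorem~\ref{class}), and
\item[(ii)] the stabilizer of each component (Theorem~\ref{stab}).
\end{itemize}
In contrast with very special level, neither the dimensions nor the volumes of the stabilizers are constant. We do not treat $p=2$ or lattices that are not unimodular.

The paper is arranged as follows. In Section~\ref{sec:lin} we introduce the diagrams. We use them to study the dimension $H$ of the group of solutions of a cyclic system of Lagrangian relations.

In Section~\ref{sec:pur} we bound the dimension of a component from below by a function that increases with $H$. The use of purity for such bounds follows Hartl--Viehmann \cite{HV} and Takaya \cite{Ta}. We apply it on closed subsets defined by auxiliary $\pi$-modular lattices.

In Section~\ref{sec:comp} we prove the opposite bound on cells, and decide when equality holds. The cells are those of the method of folded galleries \cite{GL,GHKR}. Our treatment of stabilizers borrows ideas from \cite{XZ,HZZ}. Section~\ref{sec:glob} contains the global formula and examples.

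\section{Diagrams and cycles of Lagrangian relations}\label{sec:lin}
\subsection{Diagrams}
\subsubsection{}
Let $s=(s_1,\dots,s_d)$ with $0\le s_t\le m$, and let $n=2m$. Put
\[ |s|=\sum_t s_t,\qquad D(s)=\sum_t s_t(n-s_t).\]
A \emph{diagram} $w$ of type $s$ is an array of entries $(a_{it},b_{it})\in\{(0,0)\}\cup\{\pm1\}^2$, for $1\le i\le m$ and $t\in\Z/d$, with $s_t$ nonzero entries for each $t$.

We draw $w$ on a cylinder with \emph{sites} $(i,t)$. A zero entry is an \emph{edge} from $(i,t-1)$ to $(i,t)$. A nonzero entry puts the sign $a_{it}$ on the site $(i,t-1)$ and the sign $b_{it}$ on the site $(i,t)$. Define
\[
h_{it}=-\tfrac12\sum_{i'\le i}(a_{i't}+b_{i't}),\qquad c(w)=\sum_t h_{mt},\qquad e(w)=\sum_{a_{it}=0}h_{it}.
\]
We call $w$ \emph{nonnegative} if all $h_{it}\ge0$.

Row $i$ describes a walk in $\frac12\Z$, starting at an integer, with steps $a_{i1}/2$, $-b_{i1}/2,\dots,a_{id}/2$, $-b_{id}/2$. We call $w$ \emph{closed} if every walk returns to its starting point. Then $c(w)\equiv|s|\pmod 2$. A \emph{run} is a maximal set of sites connected by edges. It is a \emph{valley} if it has plus signs at both ends, and a \emph{peak} if it has minus signs at both ends.

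A \emph{region} is a set $R$ of sites such that $(i,t)\in R$ and $i<m$ imply $(i+1,t)\in R$. Put
\[
f(w)=\max_R\big(\#\{\text{plus signs in }R\}+\#\{\text{edges with both ends in }R\}-|R|\big)\ \ge0 .
\]
Let $w^t$ be obtained from $w$ by replacing the zero entries with second index $t$ by $(-1,-1)$. We call $w$ \emph{balanced} if $f(w)\le1$ and $f(w^t)=0$ for all $t$.

\begin{defn}\label{adm}
Let $w$ be closed and nonnegative. It is \emph{$0$-admissible} if
\begin{itemize}
\item[(A)] $e(w)=0$ and $w$ is balanced.
\end{itemize}
It is \emph{$1$-admissible} if one of the following holds.
\begin{itemize}
\item[(B1)] $e(w)=0$, the last row has exactly one valley, its walk attains its minimum there, and reversing the first sign of this valley makes $w$ balanced.
\item[(B2)] The last row is zero, $c(w)=e(w)=1$ and $f(w)=0$.
\item[(B3)] The last row is zero, $c(w)=e(w)=0$ and $f(w)\le2$.
\end{itemize}
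For any closed $w$ we put $\dim w=\frac12(D(s)+c(w))-e(w)$.
\end{defn}

\subsection{Cycles}
\subsubsection{}
Let $q$ be a power of $p$. A \emph{cycle} consists of nondegenerate quadratic spaces $V_0,\dots,V_d$ of even dimension over $k$, a $q$-linear isometry $\tau:V_0\to V_d$, and subspaces $\Gamma_t\subset V_{t-1}\times V_t$ that are Lagrangian for the difference of the forms. Such a $\Gamma_t$ amounts to its kernels $U_t\subset V_{t-1}$ and $U'_t\subset V_t$, together with an isometry
\[U_t^\perp/U_t\simeq U_t'^\perp/U'_t=:Q_t.\]
A \emph{solution} is a tuple $(v_t)$ with $(v_{t-1},v_t)\in\Gamma_t$ and $v_d=\tau v_0$. Let $H$ be the dimension of the algebraic group $\Sol$ of solutions. It is upper semicontinuous in families.

A \emph{filling} is a choice of a Lagrangian in each $Q_t$. Let $\wh U_t\subset V_{t-1}$ and $\wh U'_t\subset V_t$ be its preimages, and put $\wh U_{d+1}=\tau\wh U_1$. The \emph{value} of the filling is
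\[\sum_t\big(\dim(\wh U'_t\cap\wh U_{t+1})-\tfrac12\dim Q_t\big).\]

\begin{lemma}\label{fill}
The largest value of a filling is $H$ or $H-1$.
\end{lemma}
\begin{proof}
Vectors $v_t\in\wh U'_t\cap\wh U_{t+1}$ form a solution if they satisfy $\sum\frac12\dim Q_t$ equations. So every value is at most $H$.

For the other bound we may assume $d\ge2$, since inserting an identity relation changes neither $H$ nor the largest value. We use induction on $\sum\dim V_t$. If all kernels vanish, then $H=0$ and the cycle is an $\F_q$-structure on $V_0$. Some Lagrangian is rational or has a rational hyperplane, and it gives a value at least $-1$.

Otherwise we may assume by symmetry that some $U'_t$ contains a line $\ell$. Replace $V_t$ by $\ell^\perp/\ell$, with the induced relations. Then $\Sol$ maps onto the new solution group, with kernel $\ell\cap U_{t+1}$. There are three cases.
\begin{itemize}
\item If $\ell\subset U_{t+1}$, the $Q$'s are unchanged, and $H$ and all values drop by one.
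\item If $\ell\not\subset U_{t+1}^\perp$, the $Q$'s, $H$ and all values are unchanged.
\item Otherwise $H$ is unchanged. The new fillings are the old ones with $\ell\subset\wh U_{t+1}$, and they keep their values.
\end{itemize}
In each case the induction hypothesis applies.
\end{proof}

\subsubsection{}
Let $w$ be a diagram. Let each $V_t$ have a hyperbolic basis $e_{\pm1},\dots,e_{\pm m}$, preserved by $\tau$. Let $B\subset{\rm SO}_{2m}$ be the Borel subgroup fixing the spans of $e_1,\dots,e_i$. Let $\Gamma_t(w)$ be spanned by the vectors $(e_{\pm i},e_{\pm i})$ if $a_{it}=0$, and by $(e_{-a_{it}i},0)$ and $(0,e_{-b_{it}i})$ if $a_{it}\neq0$.

The \emph{cycles of $w$} are those with $\Gamma_t=(1\times g_t)\Gamma_t(w)$, where $g\in B^d$. If the last row of $w$ is zero, we also consider its \emph{twisted cycles}, in which $\tau$ exchanges $e_m$ and $e_{-m}$.

\begin{prop}\label{generic}
Write $c=c(w)$ and $f=f(w)$.
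\begin{enumerate}
\item Every cycle of $w$, twisted or not, has $H\ge c+f$.
\item A general cycle of $w$ has $H\le c+1$ if and only if $w$ is balanced.
\item A general twisted cycle has $H=c$ if $f=0$, and $H\le c+2$ if $f\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
Each site carries a total of two signs and ends of edges. Hence $c=md-\#\{\text{plus signs}\}-\#\{\text{edges}\}$. If the last row is zero, $f$ is attained by a region containing that row.

\emph{Step 1: lower bounds.} Given a region $R$, consider solutions with $v_t$ in the $B$-stable span of the $e_i$ with $(i,t)\notin R$. There are $md-|R|$ unknowns. There is one equation for each plus sign outside $R$ and for each edge not contained in $R$. This proves (1).

Suppose $f(w^t)\ge1$, and put $c'=c(w^t)=c+m-s_t$. The $t$-th relation of $w^t$ is a product, so its solutions are those of a linear system along an open chain. They form the intersection of two Lagrangians, whose dimension has parity independent of $g$. For $g=1$ this dimension is the number of peaks plus the number of valleys, which is congruent to $c'$. By (1) it is therefore always at least $c'+2$. Imposing $m-s_t$ equations gives solutions for $w$, so $H\ge c+2$. This proves the necessity in (2).

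\emph{Step 2: block diagonal $g$.} Let $V^\pm$ be spanned by the $e_{\pm i}$. In the twisted case we omit $i=m$ and the last row. Take $g$ general among the elements that preserve $V^\pm$ and fix the omitted plane. Up to a finite group, $\Sol=\Sol^+\times\Sol^-$.

The group $\Sol^-$ is the kernel of an additive map $\theta$. Its source coordinates are the plus signs and the edges, and its target coordinates are the sites. We may change basis by $B$ on either side of each $V_t$. So the coefficients linking a plus sign or an end of an edge at $(i,t)$ to the sites $(i',t)$, $i'\ge i$, are independent parameters. By Hall's marriage theorem, all but $f$ of the source coordinates can be matched to distinct sites so linked. Specializing $\theta$ to this matching gives $\dim\Sol^-\le f$, and a region attaining $f$ gives equality.

The group $\Sol^+$ is the kernel of the adjoint of $\theta$, so it has dimension $c+f$. Thus $H=c+2f$. This settles (2) for $f=0$ and (3) for $f\le1$.

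\emph{Step 3: an obstruction.} We now multiply $g$ by unipotent elements that are trivial on $V^+$, on $(V^+)^\perp/V^+$ and on $V/(V^+)^\perp$. The projection $\Sol\to\Sol^-$ then has kernel of dimension $c+f$. It suffices to make its image finite.

Let $\tilde v$ be a solution, and let $v'(\xi)$ be a subgroup of $\Sol^-$ parametrized by $q$-polynomials in $\xi$. The pairing $(\tilde v_t,v'_t(\xi))$ changes with $t$ only at the inserted elements, and $\tau$ raises it to the $q$-th power. So its total change has the form $P^q-P$ for a $q$-polynomial $P$. A polynomial $\sum\gamma_j\xi^{q^j}$ of this form satisfies $\sum\gamma_j^{q^{-j}}=0$. Consequently:
\begin{equation}\label{obst}
\text{only finitely many multiples of a nonzero $q$-polynomial have this form.}
\end{equation}

\emph{Step 4: $w$ balanced and $f=1$.} Let $v'(\xi)$ parametrize the identity component of $\Sol^-$. By Step 2 for $w^t$, its image in each $Q_t$ is nonzero. If it spanned only a line in each $V_t$, the relations would identify these lines, and $v_d=\tau v_0$ would have finitely many solutions. So it spans at least a plane in some $V_t^-$.

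Choose an alternating form $\beta$ on $V_t^-$ and a point $v=v'(\xi_0)$ with $\beta(v_t,v'_t(\xi))\ne0$. Insert the unipotent element defined by $\lambda\beta$, for general $\lambda\in k$. By \eqref{obst}, $v$ does not lift to $\Sol$. So the image of $\Sol$ is finite.

\emph{Step 5: the twisted case with $f=2$.} Let $z_1,z_2$ be a $\tau$-fixed orthogonal basis of the omitted plane. Choose linear forms $\psi_\nu$ on spaces $V^-_{t_\nu}$ such that $(\psi_1,\psi_2)$ has finite kernel on $\Sol^-$. Insert at $t_\nu$ the Eichler transformation attached to $\psi_\nu$ and $z_\nu$.

Let $\tilde v$ lift $v\in\Sol^-$, and let $\zeta_\nu$ be the $z_\nu$-coordinate of $\tilde v_0$. Then $\zeta_\nu^q-\zeta_\nu=\psi_\nu(v)$, and the total change in Step 3 is
\[-\tfrac12\sum_\nu(z_\nu,z_\nu)(\zeta_\nu^q+\zeta_\nu)\,\psi_\nu(v'(\xi)).\]
Take $v'$ killed by one of the $\psi_\nu$ and not by the other. Then \eqref{obst} confines each $\zeta_\nu$, and hence $v$, to a finite set.
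\end{proof}

\section{A lower bound for the dimension of components}\label{sec:pur}
\subsection{Chains of self-dual lattices}
\subsubsection{}
In this section and the next, $F/\Q_p$ is finite with residue field $\F_q$, and $E=F(\pi)$ with $\pi^2$ a uniformizer of $F$. Let $C$ be a Hermitian $E$-space of dimension $n=2m$, and let $J={\rm U}(C)(F)$. Put $\delta=0$ if $C$ is split and $\delta=1$ otherwise. Let $\breve F$ be the completed maximal unramified extension, $\breve C=C\otimes_F\breve F$, and $\tau$ the Frobenius of $\breve C$.

A \emph{vertex lattice} is a lattice $L$ with $\pi L\subset L^\sharp\subset L$, where $L^\sharp$ is the dual lattice. Its \emph{type} is the length of $L/L^\sharp$. The space $L/L^\sharp$ is symplectic and $L^\sharp/\pi L$ is quadratic. Vertex lattices describe the building of the unitary group \cite[Section 3]{RTW}.

Let $X=X(s)$ be the perfect scheme \cite{Zhu} of chains $(M_0,\dots,M_d)$ of self-dual lattices in $\breve C$ such that
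\[
M_d=\tau M_0,\qquad \pi M_{t-1}\subset M_t,\qquad {\rm length}\,(M_{t-1}+M_t)/M_t\le s_t .
\]
Let $X^\circ$ be the open subset where all these lengths equal $s_t$. Let $\tilde X$ classify in addition vertex lattices $L_t\supset M_{t-1}+M_t$ of type $2s_t$. The map $\tilde X\to X$ is proper and surjective, and it is an isomorphism over $X^\circ$.

A point of $\tilde X$ defines a cycle with
\[V_t=M_t/\pi M_t,\quad U_t=\pi L_t/\pi M_{t-1},\quad U'_t=\pi L_t/\pi M_t,\quad Q_t=L_t^\sharp/\pi L_t.\]

\subsubsection{}
For $x\in X$ consider vertex lattices $\wh L_t\supset M_{t-1}+M_t$ of type $n$, and put $\wh L_{d+1}=\tau\wh L_1$. Let $j_t$ be the length of $\wh L_t/(\wh L_t\cap\wh L_{t+1})$. Let $j(x)$ be the least possible value of $\sum j_t$. By properness, $j$ is lower semicontinuous.

The lattices of type $n$ form two orbits under the special unitary group, and $j_t$ is even exactly when $\wh L_t$ and $\wh L_{t+1}$ lie in the same orbit. The Frobenius preserves the orbits exactly when $C$ is split. For $x\in X^\circ$, the tuples $(\wh L_t)$ are the fillings of the cycle of $x$, with value $|s|-\sum j_t$. So Lemma~\ref{fill} gives
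\begin{equation}\label{jH}
j\equiv\delta\pmod2,\qquad |s|-H\le j\le|s|-H+1\quad\text{on }X^\circ .
\end{equation}

\subsection{Purity}
\subsubsection{}
Fix a self-dual lattice $M$, with stabilizer $\cK$ in ${\rm U}(\breve C)$ and congruence subgroups $\cK_N$. Let $\cA$ be the space of pairs consisting of $g\in{\rm U}(\breve C)$ and a chain as above, but with $M_0=M$ and $M_d=g\tau M$. It is a $\tau(\cK)$-torsor over a projective variety of dimension $D(s)$.

For large $N$, the Newton polygon of $g\tau$ depends only on the image in $\cA_N=\cA/\tau(\cK_N)$. Closed subsets and codimensions are understood at such a level. For $Z\subset X$, let $[Z]$ be the set of points $(\iota^{-1}\tau(\iota),\iota^{-1}x)$, where $x\in Z$ and $\iota\in {\rm U}(\breve C)$ maps $M$ to $M_0$.

\begin{lemma}\label{purity}
Let $Z\in\Irr(X)$, and let $\cS\supset[Z]$ be closed of pure codimension $\alpha$ in $\cA$. Suppose that strictly decreasing sequences of Newton polygons on $\cS$ have at most $\beta$ steps. Then $\dim Z\ge D(s)-\alpha-\beta$.
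\end{lemma}
\begin{proof}
Take $N'\gg N\gg0$. The pairs $(x,\iota\cK_{N'})$ with $x\in Z$ form a space of dimension $\dim Z+\dim\cK/\cK_{N'}$, which maps onto $[Z]\subset\cA_N$. The groups $\iota\cK_N\iota^{-1}$ lie in a $\tau$-stable congruence subgroup that acts trivially on $Z$. For $u$ in this subgroup, $(x,u\iota)$ and $(x,\iota)$ have the same image if $u^{-1}\tau(u)\in\tau(\iota\cK_N\iota^{-1})$. The Lang map is finite and surjective at each finite level, so the fibers have dimension at least $\dim\cK_N/\cK_{N'}$. Hence $[Z]$ has codimension at least $D(s)-\dim Z$.

Let $x\in Z$ lie on no other component, and let $a\in[Z]$ be a point obtained from $x$. On an irreducible variety, the locus where the Newton polygon is not generic is empty or of pure codimension one (\cite{dJO}; see \cite{Va} for perfect bases). Applying this repeatedly in $\cS$, we find an irreducible closed set through $a$, of codimension at most $\alpha+\beta$, on which all slopes are zero.

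Take any curve through $a$ in this set. An isocrystal of slope zero over a strictly henselian perfect ring is constant \cite[Theorem I.2.1]{FS}. So $\iota$ extends over a branch of the curve, and maps the branch to $X$ through $x$. The branch lands in $Z$. Thus our closed set lies in the closure of $[Z]$, and the lemma follows.
\end{proof}

\begin{prop}\label{lower}
Let $Z\in\Irr(X)$, and let $j$ be the generic value of $j(x)$ on $Z$. If $j\le|s|$, then
\[\dim Z\ge\tfrac12\big(D(s)+|s|-j-\delta\big).\]
\end{prop}
\begin{proof}
Take a general point of $Z$, and lattices $L_t\subset\wh L_t$ with $\sum j_t=j$. We first arrange that $j_t\le s_t$ for all $t$. If $j_t>s_t$, then $\wh U_{t+1}\cap U_t'^\perp$ contains a vector $v\notin\wh U'_t$. Replace $\wh U'_t$ by $(\wh U'_t\cap v^\perp)+kv$. This lowers $j_t$ by one, and by minimality it raises $j_{t-1}$ by one. Since $j\le|s|$, repeating this step removes every excess.

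Let $\wh\cA\to\cA$ classify lattices $L_t\subset\wh L_t$ as before, now with $\wh L_{d+1}=g\tau\wh L_1$. Its dimension exceeds that of $\cA$ by $\sum\binom{m-s_t}2$. Let $\wh\cS\subset\wh\cA$ be the closed subset where the $t$-th length is at most $j_t$ and congruent to $j_t$ modulo $2$, for all $t$. Choose the data in the order $\wh L_1,L_1,M_1,\wh L_2,\dots,M_d,g$. This exhibits $\wh\cS$ as a tower of bundles, cut out by one Schubert condition on Lagrangians for each $t$. So it has pure codimension $\sum\binom{m-j_t}2$.

Since $j_t\le s_t$, there is a dense open subset of $\wh\cS$ on which $L_t=M_{t-1}+M_t$ and the pairing of $U'_t$ with $\wh U_{t+1}$ has rank $j_t$. On it we have $\wh U'_t\cap\wh U_{t+1}=U_t'^\perp\cap\wh U_{t+1}$, and therefore
\[\wh U'_t=U'_t+(U_t'^\perp\cap\wh U_{t+1}).\]
Over a fixed point of $\cA$, going once around the cycle expresses $\wh U_1$ as an algebraic function of its Frobenius twist. Such an equation has only isolated solutions. Hence the closed image $\cS$ of $\wh\cS$, which contains $[Z]$, has pure codimension
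\[\alpha=\sum_t\Big(\tbinom{m-j_t}2-\tbinom{m-s_t}2\Big).\]

At a point of $\cS$, let $\nu(i)$ be the sum of the $i$ largest $\pi$-adic slopes of $g\tau$. This polygon is symmetric and has integral break points. Mazur's inequality for $\wh L_1$ gives $\nu(i)\le\sum_t\min(i,j_t)$.

If $m$ is a break point, the part $W$ of positive slope is Lagrangian. The index between $\wh L_t\cap W$ and $\wh L_{t+1}\cap W$ is then congruent to $j_t$ modulo $2$, by the parity rule for three Lagrangians in $V_t$. So $\nu(m)\equiv j\pmod2$.

A strict decrease of the polygon loses a break point. Counting the possible break points with $i\le m$, we may take
\[\beta=\sum_t\sum_{i<m}\min(i,j_t)+\frac{j+\delta}2=\sum_t\Big(\tbinom m2-\tbinom{m-j_t}2\Big)+\frac{j+\delta}2 .\]
Then $\alpha+\beta=\frac12(D(s)-|s|+j+\delta)$, and Lemma~\ref{purity} applies.
\end{proof}

\section{Irreducible components and their stabilizers}\label{sec:comp}
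\subsection{Cells}
\subsubsection{}
Choose a hyperbolic basis $e_{\pm i}$ of $\breve C$ fixed by $\tau$, except that $\tau$ exchanges $e_m$ and $e_{-m}$ if $\delta=1$. Put $l=m-\delta$. The spans $W_i$ of $e_1,\dots,e_i$, for $i\le l$, form a maximal rational isotropic flag. Let $P\subset J$ be its stabilizer.

Let $\bP\subset{\rm U}(\breve C)$ be generated by the unipotent radical of the flag, the integral diagonal torus and, if $\delta=1$, the Iwahori subgroup of the last plane fixing the lattice spanned by $e_{\pm m}$. It is a union of bounded connected $\tau$-stable groups.

For $x\in\frac12\Z^m$, the \emph{standard lattice} at $x$ is spanned by the $\pi^{\lfloor\pm x_i\rfloor}e_{\pm i}$. By the Iwasawa and Bruhat decompositions, every vertex lattice is $\bP$-conjugate to a unique standard one. We call $x$ its \emph{position}. A nested pair of vertex lattices is likewise conjugate to a standard pair.

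A \emph{cell} is the locally closed subset of $\tilde X$ on which all $M_t$ and $L_t$ have given positions. Its diagram is the closed diagram
\[a_{it}=2\big(x_i(L_t)-x_i(M_{t-1})\big),\qquad b_{it}=2\big(x_i(L_t)-x_i(M_t)\big),\]
where $x_m$ is replaced by $|x_m|$ if $\delta=1$.

Let $\delta=1$, and suppose that the last row of the diagram $w$ is nonzero. Call a valley of that row a \emph{crossing} if $x_m$ changes sign there. Since $\tau$ negates $x_m$, the number of crossings is odd. Form $\tilde w$ by reversing the first sign of each crossing, and both signs of every other valley in the last row. Then $c(\tilde w)-c(w)$ is odd and positive. It equals $1$ exactly when the last row has a single valley.

\begin{lemma}\label{cell}
Let $Y$ be a cell with diagram $w$.
\begin{enumerate}
\item $Y$ has pure dimension $\dim w$, and $\bP^\tau$ is transitive on $\Irr(Y)$.
\item $Y$ meets $X^\circ$ if and only if $w$ is nonnegative.
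\item Up to isomorphism, the cycles of the points of $Y$ are the cycles of $w$ if $\delta=0$. If $\delta=1$, they are the twisted cycles of $w$ when its last row is zero, and the cycles of $\tilde w$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $M_t^0,L_t^0$ be the standard lattices at the given positions. Let $Y'$ be the variety of chains with these positions that start at $M_0^0$, without the condition $M_d=\tau M_0$. Given $M_{t-1}$, the lattice $L_t$ ranges over a Schubert cell of isotropic subspaces of $V_{t-1}$. Given $L_t$, the lattice $M_t$ ranges over a Schubert cell of Lagrangians in $L_t/L_t^\sharp$. So $Y'$ is a tower of affine spaces.

We count the roots in these two cells, writing $(a,b)$ for the $i$-th entry. A pair $i<i'$ contributes $1+(a-b)/2$ if both entries are nonzero, $1+a$ if only the $i$-th is, and $1$ if only the $i'$-th is. Each nonzero entry also contributes $(1-b)/2$, for a long root. Since $\sum_t(a_{it}-b_{it})=0$, the total is $\dim w$.

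Choose a bounded connected $\tau$-stable group $\bQ\subset\bP$ containing the stabilizers in $\bP$ of all $M_t^0$ and $L_t^0$. The points of $Y$ are the chains $uy$ with $y\in Y'$, $u\in\bP$ and $u^{-1}\tau(u)M_d^0=M_d(y)$. By Lang's theorem $u\in\bP^\tau\bQ$. Work modulo a small normal $\tau$-stable subgroup of $\bQ$. Then the pairs $(u,y)$ with $u\in\bQ$ form a finite \'etale cover of a torsor over $Y'$ under the connected stabilizer of $M_d^0=\tau M_0^0$, and $\bQ^\tau$ is transitive on its fibers. They also form a torsor over an open and closed part of $Y$ under the stabilizer of $M_0^0$. The two stabilizers have the same dimension, and (1) follows.

(2) We ask whether $M_{t-1}$ and $M_t$ can be transversal in $L_t/L_t^\sharp$. Intersect each with the $i$-th step of the induced flag. The two dimensions add up to the dimension of that step minus $h_{it}$, so $h_{it}\ge0$ is necessary.

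Conversely, match each entry $(1,1)$ with an earlier entry $(-1,-1)$. Apply to $M_t^0$ an element of the root group of $\varepsilon_i-\varepsilon_{i'}$ for each matched pair, and of the long root for each unmatched $(-1,-1)$. The result is transversal to $M_{t-1}^0$.

(3) The flags induced on $V_{t-1}$ and $V_t$ induce the same flag on $Q_t$. So $\Gamma_t$ becomes the relation of the standard chain in suitable bases adapted to these flags. Conversely, lift any $g_t\in B$ to $\tilde g_t\in\bP$ fixing $M_t^0$, and solve $u^{-1}\tau(u)=\tilde g_1\cdots\tilde g_d$. The pairs $u\tilde g_1\cdots\tilde g_{t-1}(L_t^0,M_t^0)$ form a point of $Y$ whose cycle is glued by the $g_t^{-1}$.

For $\delta=1$, we may exchange the labels $e_{\pm m}$ along any run of the last row, since this exchange normalizes $B$. This gives $\tilde w$.
\end{proof}

\subsection{The classification}
If $(n,|s|,\delta)=(2,1,1)$, then $X^\circ$ is empty by Lemma~\ref{cell}(2), and $X$ is a point. We exclude this case from the rest of the section.

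\begin{thm}\label{class}
The irreducible components of $X$ are the closures of the images of the irreducible components of the cells with $\delta$-admissible diagram. A component with diagram $w$ has dimension $\dim w$. The $J$-orbits on $\Irr(X)$ correspond bijectively to the $\delta$-admissible diagrams of type $s$.
\end{thm}
\begin{proof}
The case $s=0$ is clear, so let $s\ne0$. Take a point of $X^\circ$ in a cell with diagram $w$, and put $\gamma=|s|-j-\delta$. By \eqref{jH}, $\gamma$ is the integer congruent to $c=c(w)$ modulo $2$ in $[H-1-\delta,H-\delta]$. We claim that
\begin{equation}\label{upper}
H\ge1\quad\text{and}\quad c-2e(w)\le\gamma,
\end{equation}
and that $c-2e(w)=\gamma$ at general points of the cell exactly when $w$ is admissible.

The first nonzero row of $w$ has no entry $(1,1)$, so its walk is maximal at a peak. The complement of this peak and of the earlier rows is a region, and it shows $c+f(w)\ge1$. When $\tilde w$ is defined, also $c(\tilde w)\ge1$. So $H\ge1$ by Proposition~\ref{generic}(1). For the rest of the claim we use Proposition~\ref{generic} and Lemma~\ref{cell}(3).
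\begin{itemize}
\item Let $\delta=0$. Then $H\ge c$, so $\gamma\ge c$. Equality in \eqref{upper} means $e(w)=0$ and $H\le c+1$. This is (A).
\item Let $\delta=1$, with nonzero last row. Then $H\ge c(\tilde w)\ge c+1$, so $\gamma\ge c$. Equality means $e(w)=0$ and $H\le c+2$. The latter says that $c(\tilde w)=c+1$ and that $\tilde w$ is balanced. This is (B1).
\item Let $\delta=1$, with zero last row. Then $e(w)\ge c$ and $\gamma\ge-1$. If $c=0$, then $\gamma\ge0$, and equality means $e(w)=0$ and $H\le2$. This is (B3). If $c\ge1$, then $c-2e(w)\le-1$, and equality means $c=e(w)=H=1$. This is (B2).
\end{itemize}

Now let $Z\in\Irr(X)$, with generic value $j$. Its generic point lies in $X(s')^\circ$ for some $s'\le s$. By \eqref{jH} and \eqref{upper} we have $j\le|s|$. If $s'=0$, then $Z$ is a point with $j=\delta$, and this contradicts Proposition~\ref{lower} outside the excluded case. So the generic point lies in a cell with diagram $w$ of type $s'\ne0$, and
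\[
D(s)+|s|-j-\delta\le2\dim Z\le2\dim w\le D(s')+|s'|-j-\delta .
\]
The function $D(s)+|s|$ increases strictly in each $s_t$. Hence $s'=s$, the diagram $w$ is admissible, and $Z$ comes from a component of the cell.

Conversely, a component of an admissible cell has dimension $\frac12(D(s)+|s|-j-\delta)$, where $j$ is its generic value. A component of $X$ containing its image has generic value at least $j$. By what we just proved, it cannot have larger dimension. So the two agree.

Every admissible diagram occurs. Its cells differ by translations and, in case (B1), by the sign of $x_m$. So the admissible diagrams index the $P$-orbits on $\Irr(X)$. By the next lemma these are the $J$-orbits.
\end{proof}

\begin{lemma}\label{flag}
The diagram of $Z\in\Irr(X)$ is independent of the flag $W_\bullet$.
\end{lemma}
\begin{proof}
It suffices to change one member $W_i$. Let $G_1$ be ${\rm GL}(W_{i+1}/W_{i-1})$ if $i<l$, and ${\rm U}(W_{l-1}^\perp/W_{l-1})$ if $i=l$. Only the images of the lattices in the reduced building of $G_1$ matter. Put $\xi=x_i-x_{i+1}$ if $i<m$, again with $|x_m|$ if $\delta=1$, and put $\xi=x_m$ if $i=m$. Let $\xi_0$ be the minimum of $\xi$ on the standard chain. Let $y_1$ be the $\tau$-fixed point of the apartment of $G_1$ with $\xi=\xi_0$. We first locate it.

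Suppose $i<l$, or $i=l$ in case (B1). Then $\xi_0\in\Z$. Otherwise rows $i$ and $i+1$ would have entries $(-1,-1),(0,0)$ or $(0,0),(1,1)$ at some $t$. This is impossible, since $h\ge0$ everywhere and $h=0$ at the zero entries of these rows.

Suppose $i=l$ in one of the other cases. The walk of a nonzero row attains its minimum at a valley or at an entry $(-1,-1)$.
\begin{itemize}
\item In case (A) the last row has no valley, since $f(w^t)=0$ for all $t$. If $c>0$, it is nonzero because $e=0$, so $\xi_0\notin\Z$. If $c=0$, it has no entry $(-1,-1)$, so it is zero. Then the chain is constant at $y_1$, and there is nothing to prove.
\item In case (B2), row $m-1$ is nonzero because $e=1$, and it has no valley because $f=0$. So $\xi_0\notin\Z$.
\item In case (B3), row $m-1$ has no entry $(-1,-1)$. So $\xi_0\in\Z$.
\end{itemize}
In all remaining cases, some member of the standard chain therefore lies on a wall through $y_1$.

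Let $\bQ$ be the stabilizer of $y_1$ in the image of $\bP$. For each standard member $z$, the group $\bQ$ contains the stabilizer of $z$ in that image, and $z$ is fixed by the opposite unipotent group at $y_1$. As in Lemma~\ref{cell}(1), after a rational translation the members of a general chain in $Z$ lie in the orbits $\bQ z$. Each $\bQ z$ is open in the orbit of $z$ under the parahoric group of $y_1$.

The rational points $\kappa$ of this parahoric group are transitive on the choices of $W_i$. It suffices to show that each $\kappa$ keeps the members of a general chain in the orbits $\bQ z$. This is an open condition, so by Lemma~\ref{cell}(1) we need only one such point in the cell.

Let $g$ be a general element of the root group of the wall, and solve $u^{-1}\tau(u)=g$ in the unipotent group at $y_1$. Apply $g$ to the part of the standard chain after it touches the wall, and apply $u$ to the whole chain. We get a point of the cell with members $uz$ or $\tau(u)z$. The flag variety at $y_1$ is $\mathbb P^1$, or $\mathbb P^1\times\mathbb P^1$ with Frobenius exchanging the factors. The coordinates of the reduction of $u$ lie outside $\F_{q^2}$. So $\kappa u$ and $\kappa\tau(u)$ lie in the big cell for every rational $\kappa$, as required.
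\end{proof}

\subsection{Stabilizers}
Let $K_r\subset J$ be the stabilizer of a vertex lattice of type $r$ in $C$.

\begin{thm}\label{stab}
The stabilizer $S$ of a component with diagram $w$ is conjugate to the group in the table, where $K_0^\circ$ is the parahoric subgroup of index two in $K_0$. The last line gives $\lambda(w):=(q^m+(-1)^\delta)\vol(K_0)/\vol(S)$.
\[
\begin{array}{c|ccccc}
w&{\rm(A)},\ c>0&{\rm(A)},\ c=0&{\rm(B1)}&{\rm(B2)}&{\rm(B3)}\\ \hline
S&K_n&K_0&K_0^\circ&K_{n-2}&K_0\\
\lambda(w)&2&q^m+1&2(q^m-1)&(q^n-1)/(q+1)&q^m-1
\end{array}
\]
\end{thm}
\begin{proof}
The stabilizer of any irreducible component of an affine Deligne--Lusztig variety of Iwahori level is parahoric \cite[Section 3.1 and Appendix A]{ZZ}. The proof is by the reduction method of \cite{He} and does not need the group to be unramified. Add to our chain an alcove at $M_0$, and then forget $M_1,\dots,M_{d-1}$. Over each variety of Iwahori level this map is a bundle with connected structure group. Hence $S$ contains an Iwahori subgroup.

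The compact group $S$ fixes a vertex lattice $y$. By Lemma~\ref{flag} we have $J=PS$, so $S$ is transitive on flags. Thus $y$ has type $0$ or $2l$, since for any other type there are two kinds of isotropic lines relative to $y$.

Let $l\ge1$. The stabilizer in $S$ of $W_1,\dots,W_{l-1}$ is transitive on the ends of the tree of ${\rm U}(W_{l-1}^\perp/W_{l-1})$, so it fixes at most one point. It fixes the image of $y$. It also fixes $y_1$, which by the proof of Lemma~\ref{flag} does not depend on $W_l$. So $y$ has type $0$ if $\xi_0\in\Z$, and type $2l$ otherwise. This gives the types in the table.

Choose a flag whose reduction at $y$ is fixed by the Iwahori subgroup. The index of $S$ in the stabilizer $K$ of $y$ is $[K\cap P:S\cap P]$. If $\delta=0$, then $K\cap P$ lies in the Iwahori subgroup, so $S=K$.

Let $\delta=1$. Then the Iwahori subgroup contains $K\cap P^\circ$, where $P^\circ\subset P$ is the subgroup of index two that preserves the sign of $x_m$. In case (B1) we have $S\cap P\subset P^\circ$, so the index is two. In cases (B2) and (B3), $P^\circ$ is transitive on the components with diagram $w$. So $S\cap P\not\subset P^\circ$ and $S=K$.

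Finally, $\vol(K_0)/\vol(K_{2l})$ is the number of maximal isotropic subspaces at a lattice of type $0$, divided by the number of Lagrangians at a lattice of type $2l$. This is $2/(q^m+1)$ if $\delta=0$, and $(q^m+1)/(q+1)$ if $\delta=1$.
\end{proof}

\section{The number of components of the basic locus}\label{sec:glob}
\subsection{Moduli spaces and masses}
\subsubsection{}
Let $E/F$ be a CM extension, $V$ a Hermitian space of dimension $n\ge2$, and $\Lambda\subset V$ a unimodular lattice. Put $m=\lfloor n/2\rfloor$ and $\mathbf G={\rm Res}_{O_F/\Z}{\rm U}(\Lambda)$. Let ${\rm K}^p(N)\subset\mathbf G(\wh\Z^p)$ be the principal congruence subgroup of level $N\ge3$, with $p\nmid N$.

Fix a CM type, and let $(r_\varphi,s_\varphi)$ be the signature at the real place $\varphi$. Fix $\overline\Q\to\overline\Q_p$, and write $\varphi\mid v$ if $\varphi$ induces $v$. Following \cite{RSZ}, fix a CM abelian scheme $A_0$ of the given type with a $p$-principal polarization. Let $\mathcal M_{\rm K}$ be the fiber over $k$ of the moduli space of the following data, up to prime-to-$p$ isogeny:
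\begin{itemize}
\item a $p$-principally polarized abelian scheme $A$ with $O_E$-action, satisfying the sign condition of \cite{RSZ} above $p$;
\item a ${\rm K}^p(N)$-orbit of isometries ${\rm Hom}_E(V^pA_0,V^pA)\simeq V\otimes\mathbb A_f^p$;
\item a self-dual $O_E$-stable splitting \cite{PR} of the Hodge filtration for the action of $O_F$, whose graded piece at $\varphi$ has signature $(r_\varphi,s_\varphi)$.
\end{itemize}
At ramified places the signature condition includes Pappas's wedge condition \cite{Pa}. If $p$ is unramified in $F$, the splitting is not an additional datum.

The basic locus is nonempty \cite{KMS}. Rapoport--Zink uniformization \cite[Theorem 6.30]{RZ}, pulled back to the splitting model, identifies its perfection with
\begin{equation}\label{unif}
I(\Q)\backslash\Big(\prod_{v\mid p}X_v\Big)\times\mathbf G(\mathbb A_f^p)/{\rm K}^p(N).
\end{equation}
Here $I$ is a totally definite inner form of $\mathbf G$, equal to $\mathbf G$ over $\mathbb A_f^p$, and $I(\Q_p)=\prod J_v$. The scheme $X_v$ classifies chains of lattices from $M$ to its Frobenius translate, with one step for each $\varphi\mid v$.

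Let $v$ be ramified and $n$ even. The steps of the splitting, rescaled by powers of $\pi$, are self-dual lattices, and the wedge condition bounds the lengths as in \cite[Section 2]{RTW}. Thus $X_v=X(s)$. Here $d=[F_v:\Q_p]$, and $s$ lists the numbers $\min(r_\varphi,s_\varphi)$, $\varphi\mid v$, in the cyclic order given by Frobenius and the splitting. Put $\epsilon_v=1$ if $V_v$ is split, and $\epsilon_v=-1$ otherwise. The Kottwitz invariant of the basic class gives
\begin{equation}\label{delta}
(-1)^\delta=\epsilon_v(-1)^{|s|}.
\end{equation}

\subsubsection{}
Let $\Mass(\Lambda)$ be the volume of $\mathbf G(\Q)\backslash\mathbf G(\mathbb A)$, where $\mathbf G(\wh\Z)$ and the compact form of $\mathbf G(\mathbb R)$ have volume one. If $\omega$ places of $F$ ramify in $E$ and $\chi$ is the character of $E/F$, then by \cite{GY}
\[
\Mass(\Lambda)=2^{1-n[F:\Q]-\omega}\,\Big|\prod_{i=1}^nL_F(1-i,\chi^i)\Big|\prod_{v\text{ ramified}}\kappa_v ,
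\]
where only finite places are counted. The local densities $\kappa_v$ are tabulated in \cite[Section 2.3]{TY} when $2$ is unramified in $F$. For $v\nmid2$, one has $\kappa_v=1$ if $n$ is odd and $\kappa_v=q_v^m+\epsilon_v$ if $n$ is even.

\subsection{Main theorem and examples}
For $v\mid p$, let $q$ be the order of the residue field. Put $D_v=\sum_{\varphi\mid v}r_\varphi s_\varphi$ and $\Sigma_v=\sum_{\varphi\mid v}s_\varphi$. If $v$ splits, the $s_\varphi$ are taken at the embeddings that induce one fixed place of $E$. Let $\mathsf E_v$ be the product over $\varphi\mid v$ of the elementary symmetric polynomials of degree $s_\varphi$ in $n$ variables. Let $\mathsf E'_v$ be its value at $x_1^{\pm1},\dots,x_m^{\pm1}$, together with $1$ if $n$ is odd.

\begin{thm}\label{main}
For every CM field, all signatures and every odd prime $p$,
\[
\sum_{Z\in\Irr(\Mb)}T^{\dim Z}=[\mathbf G(\wh\Z^p):{\rm K}^p(N)]\cdot\Mass(\Lambda)\cdot\prod_{v\mid p}N_v(T),
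\]
with the following local factors.
\begin{enumerate}
\item Let $v$ be ramified and $n$ even, and define $\delta$ by \eqref{delta}. Then
\[N_v(T)=\frac1{q^m+\epsilon_v}\sum_w\lambda(w)\,T^{\dim w}.\]
The sum runs over the $\delta$-admissible diagrams of type $s$ (Definition~\ref{adm}), and $\lambda(w)$ is given in Theorem~\ref{stab}. If $(n,|s|,\delta)=(2,1,1)$, the sum is replaced by $q-1$.
\item Let $v$ be split, and put $g=\gcd(n,\Sigma_v)$. Let $\rho$ be the coefficient in $\mathsf E_v$ of a monomial of degree $\Sigma_v$ whose exponents differ by at most one. Then
\[N_v(T)=\rho\,\frac{\prod_{i=1}^n(q^i-1)}{\prod_{i=1}^g(q^{ni/g}-1)}\,T^{(D_v-n+g)/2}.\]
\item Let $v$ be inert, $n$ even and $\Sigma_v$ odd. Let $\rho$ be the coefficient of $x_1$ in $\mathsf E'_v$. Then
\[N_v(T)=\rho\,\frac{q^n-1}{q+1}\,T^{(D_v-1)/2}.\]
\item In all other cases $N_v(T)=\rho\,T^{D_v/2}$, where $\rho$ is the constant term of $\mathsf E'_v$.
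\end{enumerate}
\end{thm}
\begin{proof}
Choose an orbit of components of each $X_v$, with stabilizer $S_v$. By \eqref{unif}, this choice contributes
\[\big|I(\Q)\backslash I(\mathbb A_f)/\textstyle\prod_v S_v\cdot{\rm K}^p(N)\big|\]
components. Since $N\ge3$, this class number is a mass. The groups $I$ and $\mathbf G$ have the same Tamagawa number. So, as in \cite[Section 6.2]{TY}, it equals
\[[\mathbf G(\wh\Z^p):{\rm K}^p(N)]\cdot\Mass(\Lambda)\cdot\prod_{v\mid p}\frac{\vol({\rm U}(\Lambda_v))}{\vol(S_v)},\]
for measures compatible with the inner twisting. In case (1), the values of $\kappa_v$ give $\vol({\rm U}(\Lambda_v))/\vol(K_0)=(q^m+(-1)^\delta)/(q^m+\epsilon_v)$. So Theorems~\ref{class} and~\ref{stab} give the stated factor.

In the other cases the local group is quasi-split and the level is very special, up to the central element $-1$ if $v$ is ramified. We use the following results on the affine Deligne--Lusztig varieties $X_\mu(b)$. The number of $J_v$-orbits of top-dimensional components is the weight multiplicity $\dim V_\mu(\lambda_b)$ for the dual group, where $\lambda_b$ is the best integral approximation to the Newton point \cite{Nie,ZZ}. Their stabilizers are parahoric of maximal volume \cite{HZZ}.

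Stratify $X_v$ by the relative position $\mu$ of the two ends of the chain. Each stratum is a bundle over $X_\mu(b)$ with connected structure group, and its fiber is a fiber of the convolution map. This map is semismall, and the fiber components of the largest permitted dimension count the multiplicity of $V_\mu$ in $\bigotimes_{\varphi\mid v}\bigwedge^{s_\varphi}$. Hence $\dim X_v=(D_v-{\rm def}(b))/2$, where ${\rm def}(b)$ is the defect. The orbits of components of this dimension are counted by the multiplicity of $\lambda_b$ in the tensor product, which is $\rho$.

There are no other components. Indeed, the proof of Lemma~\ref{purity} applies unchanged to these groups. We take $\cS=\cA$, and $\beta=(D_v+{\rm def}(b))/2$ by Chai's length formula \cite{Ch}. The ratios of volumes are those of \cite{GHY} and \cite[Section 6.2]{TY}, with $q$ in place of $p$.
\end{proof}

If $F=\Q$ and $p$ is unramified in $E$, then $N_p(1)$ is the factor $\lambda_p^{\rm bas}\rho^{\rm bas}$ of \cite{TY}. In the examples, $v$ is ramified, $n=2m$, and the signature is $(n-1,1)$ at every $\varphi\mid v$.

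\begin{eg}[Local degree two]
Let $s=(1,1)$. There are $2m+1$ closed nonnegative diagrams with $e=0$. One has two entries $(-1,-1)$ in the last row. Each of the others has the entries $(1,-1)$ and $(-1,1)$ in a row $i$, in either order. These are balanced exactly when $i<m$. For $\delta=1$ they satisfy (B3) if $i<m$, and (B1) if $i=m$. Therefore
\[
N_v(T)=\frac{2}{q^m+1}T^n+(n-2)T^{n-1}\quad(\epsilon_v=1),\qquad N_v(T)=(n+2)T^{n-1}\quad(\epsilon_v=-1).
\]
\end{eg}

\begin{eg}[Local degree three]
Let $s=(1,1,1)$ and $\epsilon_v=-1$, so that $\delta=0$. Among the closed nonnegative diagrams with $e=0$, one has $c=3$ and $6m$ have $c=1$. Three of the latter have a valley in the last row, and all the others have $f=0$. Therefore
\[N_v(T)=\frac2{q^m-1}\big(T^{3m}+3(n-1)T^{3m-1}\big).\]
Here the basic locus fails to be equidimensional already for $n=2$.
\end{eg}

\end{document}
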